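\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Min}{\operatorname{Min}}

\begin{document}
\title{Stature and virtual retractions in graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ split as a finite graph of hyperbolic virtually special groups with quasiconvex edge groups. Huang and Wise proved that finite stature makes $G$ residually finite. We prove that if the splitting is also \emph{untwisted}, then the vertex groups are virtually retracts and $G$ virtually embeds in a right-angled Artin group. We assume neither that $G$ is hyperbolic nor that it is cubulated. The theorem applies to every CAT(0) splitting of this kind with convex vertex groups and finite stature. It also applies whenever some homomorphism from $G$ to a hyperbolic group embeds the vertex groups quasiconvexly.
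\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Twisting and Statement of Main Result}

\begin{definition}[Quasiconvex splitting]
A group is \emph{special hyperbolic} if it is word-hyperbolic and virtually compact special. A \emph{quasiconvex splitting} of $G$ is a cocompact action without inversions on a tree $T$, where each vertex group $G_v$ is special hyperbolic and each edge group $G_e$ is quasiconvex in its two vertex groups.

A \emph{transection} is an infinite subgroup $L$ that is the pointwise stabilizer of a nonempty subtree. We write $S_L$ for its fixed tree. The splitting has \emph{finite stature} if the pairs $(L,v)$, with $v$ a vertex of $S_L$, fall into finitely many $G$-orbits. It has \emph{finite depth} if chains of transections have bounded length.
\end{definition}

Finite stature is due to Huang and Wise \cite{HW19}, who showed that it implies residual finiteness. We add a condition on how a transection is carried along its fixed tree. We write $H^g=gHg^{-1}$, and $\Cent(L)$ for the centralizer of $L$ in $G$.

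\begin{definition}[Untwisted]
A \emph{complement} of a transection $L$ is a subgroup of $\Cent(L)$ that acts freely and cocompactly on $S_L$. The splitting is \emph{untwisted} if complements $F_L$ can be chosen so that $F_M^g$ is virtually contained in $F_L$ whenever $L\le M^g$.
\end{definition}

\begin{example}
If $G$ is hyperbolic and its vertex groups are quasiconvex, then each $S_L$ is finite and we take $F_L=1$. For a non-elementary $L$, any complement has finite index in $\Cent(L)$. So once complements exist, the compatibility condition only concerns two-ended $L$.
\end{example}

A subgroup $V\le G$ is \emph{virtually a retract} if there are a finite index subgroup $G'\le G$ and a homomorphism $G'\to V$ that is the identity on $G'\cap V$. A group is \emph{virtually special} if it virtually embeds in a finitely generated right-angled Artin group. Our main result combines Theorems~\ref{thm:retract} and~\ref{thm:special}.

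\begin{thm}\label{thm:main}
Suppose $G$ has a quasiconvex splitting that is untwisted and of finite stature. Then every vertex group is virtually a retract of $G$, and $G$ is virtually special.
\end{thm}

In particular $G$ is linear over $\mathbb Z$, is virtually residually torsion-free nilpotent, and acts properly on a finite dimensional CAT(0) cube complex.

\subsection{Consequences}
The following are proven in Section~\ref{sec:app}. The first shows that convexity rules out twisting. It applies, for instance, to compact hyperbolic $3$-manifolds glued isometrically along totally geodesic surfaces.

\begin{thm}\label{thm:cat0}
Let $G$ have a quasiconvex splitting. Suppose $G$ acts properly and cocompactly on a proper CAT(0) space, and each vertex group acts cocompactly on a closed convex subset. Then the following are equivalent:
\begin{enumerate}
\item the splitting has finite stature;
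\item the splitting has finite depth;
\item every vertex group is virtually a retract.
\end{enumerate}
They imply that $G$ is virtually special.
\end{thm}

Wise's quasiconvex hierarchy theorem \cite{Wis21} gives virtual specialness when $G$ is hyperbolic and the vertex groups are quasiconvex. We find that a hyperbolic \emph{target} suffices.

\begin{thm}\label{thm:target}
Let $G$ have a quasiconvex splitting. Suppose some homomorphism from $G$ to a hyperbolic group $\Gamma$ embeds each vertex group as a quasiconvex subgroup. Then $G$ is virtually special.
\end{thm}

Thus $A*_{A\cap B}B$ is virtually special for any two quasiconvex special hyperbolic subgroups $A,B\le\Gamma$. The group $\Gamma$ itself may have property (T), or fail to be residually finite \cite{OAI26}.

A splitting is \emph{balanced} if no infinite order element $x$ of a vertex group has $x^m$ conjugate to $x^n$ with $|m|\ne|n|$.

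\begin{thm}\label{thm:cyclic}
Let $G$ have a quasiconvex splitting in which, for some $k$, every embedded path of length $k$ in $T$ has finite or two-ended stabilizer. Then $G$ is virtually special if and only if the splitting is balanced.
\end{thm}

\subsection{Sharpness}
Neither hypothesis of Theorem~\ref{thm:main} can be omitted. Torsion-free simple lattices in products of two trees \cite{BM00} include untwisted examples of infinite stature. Gersten's free-by-cyclic group \cite{Ger94} has finite stature and is not virtually special. Moreover, the hypotheses are close to necessary for the first conclusion.

\begin{thm}\label{thm:converse}
For a quasiconvex splitting, consider the following conditions:
\begin{enumerate}
\item every vertex group is virtually a retract;
\item the vertex groups are undistorted and the depth is finite;
\item the vertex groups are undistorted and the stature is finite.
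\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. All three are equivalent if no two-ended transection lies in a non-elementary transection with infinite fixed tree.
\end{thm}

We do not know whether $(3)\Rightarrow(1)$ holds without this proviso. We also make no claim that $G$ is virtually \emph{compact} special.

\subsection{Intuitive explanation of the proof}
A retraction onto a vertex group $Q$ has to be defined on every vertex group that shares an infinite subgroup with $Q$. These definitions must agree around the cycles of the underlying graph. Instead of constructing them one at a time, we build a single special hyperbolic group $W\ge Q$ that receives all of them.

We first use Dehn filling to remove the intersections among these subgroups that take place away from $Q$. We then pass to finite index subgroups, from small transections to large ones, so that the smaller pieces generate an iterated amalgam inside each larger piece. This lets us attach the pieces to $Q$ by acylindrical amalgams, and untwistedness makes the attaching maps consistent. The edge groups that were left out have images which miss $Q$, so a virtual retraction of $W$ onto $Q$ can kill them.

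\subsection{Connection to earlier work}
The closest result is \cite[Thm~1.4]{HW24}: a compact graph of nonpositively curved cube complexes with hyperbolic vertex groups is virtually special exactly when it has finite stature. Li treats doubles and cyclonormal edges in the cubical setting \cite{Li26a,Li26b}. These results give compact specialness, but they require attaching maps that are local isometries. Ours allow abstract isomorphisms between edge groups. The malnormal case is due to Hsu--Wise and Haglund--Wise \cite{HsW15,HaW12}, and balanced graphs of free groups with cyclic edge groups were cubulated in \cite{HsW10}. Merladet Urig\"uen and Minasyan \cite{MM25} relate virtual retractions to specialness for graphs of virtually abelian groups.

Several of our tools are adaptations. Proposition~\ref{prop:fill} follows the depth reduction of \cite{HW19} and the height reduction of \cite{AGM09}. Lemma~\ref{lem:kill} is a form of the trivial wall projections of \cite{HaW12}. Lemma~\ref{lem:join} refines the combination theorems of Gitik \cite{Git99} and Mart\'inez-Pedroza \cite{MP09}.

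\section{Preliminaries}

We say that two subgroups \emph{meet} if their intersection is infinite.

\subsection{Quasiconvex subgroups}
We use the following standard facts about quasiconvex subgroups $H,K$ of a hyperbolic group, often without comment \cite{GMRS98,BH99}.
\begin{itemize}
\item $H\cap K$ is quasiconvex, and points near both $H$ and $K$ are near $H\cap K$.
\item The set of $g$ such that $H$ meets $K^g$ is a finite union of double cosets $HgK$. So cosets of $H$ and $K$ whose stabilizers meet are uniformly close.
\item Three pairwise close quasiconvex sets are all close to one point.
\item The infinite intersections of conjugates of finitely many quasiconvex subgroups lie in finitely many conjugacy classes.
\item If $H$ is infinite, it has finite index in its commensurator, and is not conjugate to a proper subgroup of itself.
\end{itemize}

\begin{thm}[\cite{HaW08,Min06}]\label{thm:sep}
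Let $H,K$ be quasiconvex in a special hyperbolic group $V$. Then $H$ is special hyperbolic, each $HgK$ is separable, and some torsion-free finite index subgroup $U\le V$ retracts onto $U\cap H$.
\end{thm}

Separating $H$ from finitely many double coset representatives shows that $H$ is almost malnormal in a finite index subgroup containing it.

\begin{thm}[\cite{BF92,Wis21,Ago13}]\label{thm:amalgam}
Let $A,B$ be special hyperbolic. Let $C$ be quasiconvex in both and almost malnormal in $B$. Then $A*_CB$ is special hyperbolic, and $A,B$ are quasiconvex in it.
\end{thm}

We also use that when a hyperbolic group is an amalgam over a quasiconvex subgroup, its factors are quasiconvex \cite[Prop~1.2]{Bow98}.

\begin{thm}[\cite{HW19}]\label{thm:HW}
Consider a quasiconvex splitting of $G$ with finite stature. It has finite depth. Each transection $L$ is quasiconvex in every vertex group containing it, and the normalizer of $L$ acts cocompactly on the locally finite tree $S_L$. Every quasiconvex subgroup of a vertex group is separable in $G$.
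\end{thm}

Consequently, given finite index subgroups of finitely many vertex groups, there is a finite index normal subgroup of $G$ whose corresponding vertex groups lie in them.

\subsection{Dehn filling}
Let $V$ be special hyperbolic. Let $\PP$ be a finite union of conjugacy classes of infinite almost malnormal quasiconvex subgroups, no two of which meet. Let $P[n]$ be the intersection of all subgroups of $P$ of index at most $n$, and put
\[
R=\langle P[n]:P\in\PP\rangle,\qquad \bar V=V/R.
\]
For large $n$ the group $\bar V$ is special hyperbolic, by the Malnormal Special Quotient Theorem \cite[Thm~12.2]{Wis21}.

A quasiconvex subgroup $H$ is \emph{saturated} if it contains each $P\in\PP$ that it meets. Let $\mathbb X$ be the cusped space of $(V,\PP)$. Let $\mathbb Y_H$ be the union of $H$ with the horoballs of those $P$ that lie in $H$. It is quasiconvex, and its points of bounded depth are near $H$. For saturated $H$ and all large $n$, the following hold by \cite[\S2, \S4]{AGM09} and \cite[\S4]{GM21}.
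\begin{itemize}
\item[(a)] $\bar H$ is quasiconvex in $\bar V$. The space $R\backslash\mathbb X$ is $\delta$-hyperbolic and the image of $\mathbb Y_H$ is $\lambda$-quasiconvex, with $\delta,\lambda$ independent of $n$.
\item[(b)] Fix $D$ in advance. For each nontrivial $r\in R$, a geodesic $[1,r]$ reaches depth $D$ in the horoball of some $P$, and $d(1,pr)<d(1,r)$ for some $p\in P[n]$.
\end{itemize}

\begin{lem}\label{lem:filling}
Let $H_1,\dots,H_m$ be saturated. The following hold for large $n$.
\begin{enumerate}
\item $R\cap H_i$ equals $R_i=\langle P[n]:P\le H_i\rangle$.
\item $\bar H_i\cap\bar H_j=\overline{H_i\cap H_j}$.
\item Consider three cosets of the $\bar H_i$ whose stabilizers pairwise meet. They lift to cosets of the $H_i$ such that each pairwise intersection of stabilizers maps onto the corresponding intersection in $\bar V$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $R\cap H_iH_j\subset R_iR_j$. Let $r=hh'$ be a nontrivial element of the left side, and induct on $d(1,r)$. Take $P$ and $p$ from (b), with $D$ large. By thin triangles, $[1,h]$ or $[h,r]$ goes deep into the horoball of $P$. Hence $P\le H_i$ or $P\le H_j^h$, and so $pr\in R_ir$ or $pr\in rR_j$. In both cases $pr\in H_iH_j$, and the claim follows by induction.

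Taking $H_j$ trivial gives (1). If $h\in H_i$ and $h'\in H_j$ have the same image, then $hh'^{-1}=r_ir_j$. So $r_i^{-1}h=r_jh'$ lies in $H_i\cap H_j$, which gives (2).

For (3), any two of the stabilizers share an infinite order element. It is loxodromic on $R\backslash\mathbb X$, because the peripheral subgroups of $\bar V$ are finite. By (a), the three translates of the images of the $\mathbb Y_{H_i}$ are pairwise uniformly close. So one point is uniformly close to all three. If this point is deep in a horoball, then that horoball lies in all three sets. We may thus take the point to be an element of $\bar V$, and after translating, to be the identity. The three cosets are then represented by elements of a finite set $B\subset V$ that is independent of $n$. Now apply (2) to the subgroups $H_i^g$ with $g\in B$.
\end{proof}

\section{Stratified groups, fillings and joins}

\subsection{Iterated filling}
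\begin{definition}[Stratification]
A \emph{stratification} of a special hyperbolic group $V$ is a finite union of conjugacy classes of infinite almost malnormal quasiconvex subgroups, called \emph{strata}, that is closed under infinite intersections. A \emph{dead set} is a conjugacy invariant set $\D$ of strata that is closed under passing to smaller strata. The other strata are \emph{live}.
\end{definition}

Chains of strata have bounded length. A stratum $M$ is stratified by the strata it contains, and inherits a dead set $\D_M$. A finite index subgroup is stratified by its intersections with the strata.

Let $\PP$ be the set of minimal dead strata, and note that every stratum is saturated. We call $\bar V=V/R$ the \emph{$n$-filling} of $(V,\D)$.

\begin{lem}\label{lem:step}
For large $n$, the images of the strata outside $\PP$ stratify $\bar V$, and two of them agree exactly when the strata are $R$-conjugate. The images of $\D-\PP$ form a dead set. For a stratum $M\notin\PP$, the group $\bar M$, with the strata it contains, is the $n$-filling of $(M,\D_M)$.
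\end{lem}

\begin{proof}
A stratum $M\notin\PP$ contains an infinite cyclic subgroup that meets no member of $\PP$. This subgroup embeds in $\bar V$ by Lemma~\ref{lem:filling}(1), so $\bar M$ is infinite. There are finitely many conjugacy classes of pairs of strata $N\subsetneq M$. By separability, $\bar N\ne\bar M$ for all of them once $n$ is large.

Suppose $\bar M$ meets $\bar N$. By Lemma~\ref{lem:filling}(3), we can replace $N$ by an $R$-conjugate so that $\overline{M\cap N}=\bar M\cap\bar N$. So the images are closed under infinite intersections. Moreover, $\bar N\le\bar M$ now forces $N\le M$, and $\bar N=\bar M$ forces $N=M$. If $\bar M$ meets $\bar M^{\bar g}$, then $M$ meets $M^{rg}$ for some $r\in R$, so $\bar g\in\bar M$. These facts and Lemma~\ref{lem:filling}(1) give all the statements.
\end{proof}

We can therefore fill repeatedly, with parameters $n_1,n_2,\dots$, until no dead strata remain. Let $R(V,\D)$ be the kernel of the composite. A statement holds for \emph{rapid} parameters if it holds whenever each $n_i$ is large enough in terms of the earlier ones. We can use one rapid sequence for finitely many stratified groups at once. The construction is then respected by isomorphisms that preserve the strata and the dead sets.

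\begin{prop}\label{prop:fill}
Let $R=R(V,\D)$ and $\bar V=V/R$. The following hold for rapid parameters.
\begin{enumerate}
\item $\bar V$ is special hyperbolic, and $R$ lies in any finite index subgroup chosen in advance.
\item Dead strata have finite image. The images of the live strata stratify $\bar V$, and two of them agree exactly when the strata are $R$-conjugate.
\item $R\cap M=R(M,\D_M)$ for each stratum $M$.
\item $\bar M\cap\bar N=\overline{M\cap N}$ for strata $M,N$ that meet.
\item Three strata of $\bar V$ that pairwise meet are the images of strata whose pairwise intersections are live.
\item A quasiconvex subgroup that is chosen in advance and meets no dead stratum embeds quasiconvexly in $\bar V$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemmas~\ref{lem:filling} and~\ref{lem:step} at each step. For (3) and (4), there are finitely many conjugacy classes of strata and of pairs that meet. Their images remain saturated, since they are strata or finite groups. For (6), Lemma~\ref{lem:filling}(3) shows that the image of the subgroup still meets no dead stratum.
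\end{proof}

\begin{lem}\label{lem:kill}
Let $Q,J_1,\dots,J_m$ be quasiconvex in a special hyperbolic group $W$. Suppose no conjugate of any $J_i$ meets $Q$. Then there are a finite index normal subgroup $W'$ and a homomorphism $r:W'\to Q$ that is the identity on $W'\cap Q$ and is trivial on every $W'\cap J_i^g$.
\end{lem}

\begin{proof}
Consider the infinite intersections of conjugates of the $J_i$. Their intersections with a suitable finite index normal subgroup $W_1$ are almost malnormal, so they stratify $W_1$. Declare them all dead and apply Proposition~\ref{prop:fill}. Then $Q\cap W_1$ embeds quasiconvexly in $\bar W_1$. Some torsion-free finite index subgroup $U\le\bar W_1$ retracts onto its intersection with this image. Let $W'$ be the normal core in $W$ of the preimage of $U$. Each $W'\cap J_i^g$ has finite, hence trivial, image in $U$.
\end{proof}

\subsection{Joins}
\begin{lem}\label{lem:join}
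Let $Z$ be quasiconvex in a hyperbolic group $X$. Let $\C$ be a finite union of $Z$-conjugacy classes of infinite almost malnormal quasiconvex subgroups, closed under infinite intersections. Let $N\in\C$, and suppose that every member of $\C$ properly contained in $N$ is virtually contained in $Z$. Put $C=Z\cap N$.

There is a finite set $\Phi\subset N-C$ with the following property. Let $Y\ge C$ be a finite index subgroup of $N$ that is disjoint from $\Phi$. Put $Z^+=\langle Z,Y\rangle$, and for $M\in\C$ put
\[
M^+=\big\langle Z\cap M,\ Y^z\ :\ z\in Z,\ N^z\le M\big\rangle .
\]
\begin{enumerate}
\item $Z^+=Z*_CY$, and this subgroup is quasiconvex.
\item If $M_1,M_2\in\C$ and $M_1$ meets $M_2^g$ with $g\in Z^+$, then $g\in M_1^+ZM_2^+$.
\end{enumerate}
\end{lem}

\begin{proof}
All bounds below are independent of $Y$. Choose representatives $M_0$ of the $Z$-classes in $\C$, including $N$. For $M=M_0^z$, let $|M|$ be the coset $zM_0$. These cosets are uniformly quasiconvex, and each one intersects $Z$.

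\emph{Claim.} Let $A$ be $Z$, or $|M|$ with $N\not\le M$. Then a point of $N$ that is near $A$ is near $C$.

This is clear for $A=Z$. Otherwise $Z$, $N$ and $|M|$ are pairwise close, so they are all close to one point, and this point is near $C$. After translating by $C$, the coset $|M|$ passes near $1$, which leaves finitely many possibilities for $M$. The given point is then near $M\cap N$. This group is finite, or is a member of $\C$ properly contained in $N$. So it is virtually contained in $C$, and the claim follows.

Let $\Phi$ consist of the elements of $N-C$ of length at most $\ell$, with $\ell$ large. Consider a reduced product
\[
g=z_0y_1z_1\cdots y_kz_k\qquad(k\ge1),
\]
where each $y_i\in Y-C$ is shortest in $Cy_iC$, and $z_i\in Z-C$ for $0<i<k$. Let $\zeta_0\nu_1\zeta_1\cdots\nu_k\zeta_k$ be the corresponding broken geodesic. Each $\nu_i$ is longer than $\ell$.

The point at distance $t$ along $[1,y_i^{\pm1}]$ is at distance $t$ from $C$. By the claim, this geodesic stays near a set $A$ as above only for a bounded time. We may take $A=Z$, or $A=zN$ with $z\in Z-C$. So $\nu_i$ has bounded overlap with the adjacent $\zeta$'s and with $\nu_{i\pm1}$. For large $\ell$, the local-to-global principle, applied to the initial points of the $\nu_i$, shows that the broken geodesic is a uniform quasigeodesic. This proves (1).

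For (2), choose $g$ in its double coset $M_1^+gM_2^+$ with $k$ minimal, and suppose $k\ge1$. Conjugating $M_1$ and $M_2$ by elements of $Z$, we may assume $z_0=z_k=1$. If $N\le M_1$ then $y_1\in M_1^+$, contradicting minimality. So $N\not\le M_1$, and likewise $N\not\le M_2$.

Since $M_1$ meets $M_2^g$, there are $a\in|M_1|$ and $b\in g|M_2|$ at bounded distance. The geodesic $[a,1]$ lies near $|M_1|\cup Z$, so it has bounded overlap with $\nu_1$. Likewise $[g,b]$ has bounded overlap with $\nu_k$. Hence $[a,1]\,\nu_1\zeta_1\cdots\nu_k\,[g,b]$ is a uniform quasigeodesic of length greater than $\ell$. For large $\ell$ this contradicts the bound on $d(a,b)$.
\end{proof}

\section{A retraction result for graphs of special hyperbolic groups}

This section is devoted to the first conclusion of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:retract}
If a quasiconvex splitting of $G$ is untwisted and has finite stature, then every vertex group is virtually a retract.
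\end{thm}

\subsection{Cells}
The conclusion is unaffected by passing to a finite index subgroup $G'$. The hypotheses are inherited, because each transection of $G'$ has the form $L\cap G'$, where $L$ is a transection of $G$ with the same fixed tree.

\begin{lem}\label{lem:normal}
After passing to a finite index subgroup, we may assume:
\begin{enumerate}
\item vertex groups are torsion-free, and each transection is malnormal in every vertex group containing it;
\item $F_{L^g}=F_L^g$, and $F_M\le F_L$ whenever $L\le M$;
\item the graph $\Lambda_L=F_L\backslash S_L$ embeds in $G\backslash T$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from Theorems~\ref{thm:sep} and~\ref{thm:HW}, since there are finitely many orbits of pairs $(L,v)$.

The group $LF_L$ has finite index in the normalizer of $L$. So $F_L$ has finitely many conjugates in that normalizer, and they are commensurable. Intersecting them makes the choice of complements equivariant. Next replace $F_M$ by $\bigcap_{L\le M}F_L$. This has finite index in $F_M$, since $M$ centralizes $F_M$ and contains finitely many conjugacy classes of transections. This gives (2).

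By malnormality, two distinct edges of $S_L$ leaving one vertex $v$ lie in distinct $G_v$-orbits. So $\Lambda_L\to G\backslash T$ is an immersion of finite graphs. By \cite{Sta83}, there is a finite regular cover of $G\backslash T$ in which all elevations of all the $\Lambda_L$ embed. Pass to the corresponding subgroup, which has the same vertex groups.
\end{proof}

Fix a vertex $o$ and put $Q=G_o$. We may assume that $Q$ is infinite.

\begin{definition}[Cells, faces and moves]
A \emph{cell} is a pair of transections $c=(M_c,L_c)$ with $L_c\le M_c\cap Q$. Its \emph{faces} are the cells $(N,N\cap L_c)$, where $N\le M_c$ is a transection that meets $L_c$. A \emph{move} is conjugation of $c$ by an element $qf$, with $q\in Q$ and $f\in F_{L_c}$.
\end{definition}

By Lemma~\ref{lem:normal}(2), moves form a groupoid, and a move of $c$ restricts to a move of each face. Cells related by a move are in the same \emph{class}. There are finitely many classes. Indeed, there are finitely many $Q$-conjugacy classes of $L_c$, the group $F_{L_c}$ is cocompact on $S_{L_c}$, and at each vertex only finitely many transections contain $L_c$. Each cell $c$ has finitely many $L_c$-orbits of faces.

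\begin{lem}\label{lem:rigid}
Suppose a move $qf$ takes a face $b$ of $c$ to a face $b'$ of $c$. Then $q\in L_c$, and $f$ centralizes $M_b$.
\end{lem}

\begin{proof}
We have $L_b^q=L_{b'}$, and both groups lie in $L_c$. So $q\in L_c$ by malnormality, and hence $M_b^f\le M_c$. If $v$ is fixed by $M_c$, then $v$ and $f^{-1}v$ lie in $S_{M_b}$. By Lemma~\ref{lem:normal}(3), we have $f^{-1}v=f'v$ for some $f'\in F_{M_b}\le F_{L_b}$. As $F_{L_b}$ acts freely on its tree, $f^{-1}=f'$.
\end{proof}

\begin{prop}\label{prop:model}
There is a special hyperbolic group $W$ containing $Q$ as a quasiconvex subgroup, with the following data. For each cell $c$ there are a finite index subgroup $H_c\le M_c$ containing $L_c$, and a homomorphism $\theta_c:H_c\to W$ that is the inclusion on $L_c$. These satisfy:
\begin{enumerate}
\item If $g=qf$ is a move from $c$ to $c'$, then $H_{c'}=H_c^g$ and $\theta_{c'}(x^g)=\theta_c(x)^q$.
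\item If $b$ is a face of $c$, then $H_b=H_c\cap M_b$ and $\theta_b$ is the restriction of $\theta_c$.
\item If $b,b'$ are faces of $c$ and $M_b,M_{b'}$ are $H_c$-conjugate, then $b,b'$ are $L_c$-conjugate.
\item If a transection $N\le M_c$ meets no $H_c$-conjugate of $L_c$, then $\theta_c(H_c\cap N)$ is quasiconvex in $W$ and meets no conjugate of $Q$.
\end{enumerate}
\end{prop}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $\mathbf X$ be a graph of aspherical complexes for the splitting. Bars denote images in $G\backslash T$, and edges are oriented. Write $[L]$ for the $Q$-conjugacy class of a transection $L\le Q$. These classes form a finite poset under inclusion of representatives.

\textbf{Pieces:} Let $x$ be a vertex or edge of $S_L$, where $L\le Q$. The \emph{type} of $(x,L)$ is $(\bar x,[L])$. By Lemma~\ref{lem:normal}(3), pairs of the same type are related by an element of $QF_L$. The cell $c=(G_x,L)$ determines a \emph{piece}: the finite cover of the vertex or edge space at $\bar x$ with group $H_c$, together with a map to $K(W,1)$ inducing $\theta_c$. By Proposition~\ref{prop:model}(1), the piece depends only on the type, up to isomorphism and homotopy.

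Consider the piece of a vertex pair $(v,L)$. The elevations of edge spaces to it correspond to the $H_c$-orbits of edges leaving $v$. An elevation is \emph{live} if its orbit contains an edge $e$ such that $G_e$ meets $L$, and is \emph{dead} otherwise. By Proposition~\ref{prop:model}(3) and malnormality, the live elevations correspond to the $L$-orbits of such edges. By Proposition~\ref{prop:model}(2), the live elevation of $e$ is the piece of $(e,G_e\cap L)$.

\textbf{Matching the live elevations:} Let $\bar e$ be an edge of $\Lambda_J$ leaving $\bar v$. We count the live elevations at the piece of $(v,L)$ that have type $(\bar e,[K])$ with $[J]\le[K]$. There are none unless $[J]\le[L]$. In that case we may assume $J\le L$, and there is exactly one. Indeed, $S_J$ has exactly one edge over $\bar e$ leaving $v$, and every $Q$-conjugate of $J$ inside $L$ is an $L$-conjugate.

Choose positive integers $m(\bar v,[L])$ for the vertex types, and integers $a_{[J]}$, such that
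\[
\sum_{[L]\ge[J],\ \bar v\in\Lambda_L}m(\bar v,[L])=a_{[J]}\qquad\text{for every vertex }\bar v\in\Lambda_J.
\]
This is possible by downward induction on $[J]$, taking each $a_{[J]}$ large. Take $m(\bar v,[L])$ copies of each vertex piece, and let $n(\bar e,[K])$ be the total number of live elevations of type $(\bar e,[K])$. The count above gives
\[
\sum_{[K]\ge[J]}n(\bar e,[K])=a_{[J]}\qquad\text{for every edge }\bar e\subset\Lambda_J.
\]
By downward induction, $n(\bar e,[K])$ is unchanged when $\bar e$ is reversed. So we can join all the live elevations in pairs, using edge pieces.

Let $\widehat{\mathbf X}$ be a component of the result that contains the piece of $(o,Q)$. The map $\widehat{\mathbf X}\to\mathbf X$ is a finite cover, except that edge spaces are missing at the dead elevations. The maps to $K(W,1)$ fit together, and give a homomorphism $\theta:\pi_1\widehat{\mathbf X}\to W$. After a conjugation, $\theta$ is the inclusion on $Q$.

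\textbf{Completing to a cover:} By Proposition~\ref{prop:model}(4), Lemma~\ref{lem:kill} applies to $Q$ and the images of the finitely many dead elevations. Let $r:W'\to Q$ be the resulting homomorphism. By Theorem~\ref{thm:HW}, there is a finite regular cover $\mathbf X_0\to\mathbf X$ whose vertex groups lie in the subgroups $\theta_c^{-1}(W')$ for all the vertex pieces.

Let $\widehat{\mathbf X}_1$ be the finite cover of $\widehat{\mathbf X}$ whose group consists of the elements of $\theta^{-1}(W')$ that map into $\pi_1\mathbf X_0$. The map $\widehat{\mathbf X}_1\to\mathbf X_0$ is a homeomorphism on each vertex and edge space, and is an immersion of underlying graphs. Complete this immersion to a finite covering of graphs \cite{Sta83}. We obtain a finite cover $\mathbf X_1\to\mathbf X_0$ containing $\widehat{\mathbf X}_1$.

Every new edge space that is attached to $\widehat{\mathbf X}_1$ is attached over a dead elevation, where $r\theta$ is trivial. So $r\theta$ extends to $\pi_1\mathbf X_1\to Q$, by sending the new vertex groups and stable letters to $1$. This homomorphism is the identity on $Q\cap\pi_1\mathbf X_1$.
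\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}
Each transection is stratified by the transections it contains. Every construction below is equivariant under moves.

\textbf{Deep subgroups:} For a transection $M$, let $M^\circ$ be the kernel given by Proposition~\ref{prop:fill} when all strata of $M$ are dead. We use one rapid sequence for all $M$. Then $M^\circ$ is normal and of finite index in $M$. By Proposition~\ref{prop:fill}(3) and (4), if $L,N\le M$ meet, then
\begin{equation}\label{eq:deep}
M^\circ\cap N=N^\circ,\qquad LM^\circ\cap N=(L\cap N)N^\circ .
\end{equation}
We can also arrange the following for transections $L,N,N'\le M$:
\begin{equation}\label{eq:helly}
\parbox{0.82\textwidth}{Suppose $N$ and $N'$ meet $L$, and $J=N\cap N'$ meets $L^m$ for some $m\in M^\circ$. Then $J$ meets $L$, and $m\in JL$.}
\end{equation}
Indeed, there are finitely many $M$-orbits of triples of transections that pairwise meet, since three corresponding cosets pass near one point. For each triple, the set of $g\in M$ such that $J$ meets $L^g$ is a finite union of double cosets $JgL$. These are separable. By Proposition~\ref{prop:fill}(1), we can make $M^\circ$ disjoint from all of them other than $JL$.

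\textbf{Filling away from $Q$:} For a cell $c$, put $\widehat M_c=L_cM_c^\circ$. It is stratified by the groups $J\cap\widehat M_c$, for transections $J\le M_c$. Declare such a stratum live if it meets an $\widehat M_c$-conjugate of $L_c$, and dead otherwise.

Let $b$ be a face of $c$. Then $\widehat M_c\cap M_b=\widehat M_b$ by \eqref{eq:deep}. Moreover, a stratum of $\widehat M_b$ is live for $b$ exactly when it is live for $c$. To see this, suppose $J\le M_b$ meets $L_c^m$, with $m\in M_c^\circ$. By \eqref{eq:helly}, we have $m=nl$ with $n\in M_b$ and $l\in L_c$. Then $n\in\widehat M_b$, and $J$ meets $L_b^n$. The converse is clear.

Let $X_c$ be the quotient of $\widehat M_c$ given by Proposition~\ref{prop:fill}, using a second rapid sequence for all cells. The group $L_c$ embeds in $X_c$ as a stratum. For each face $b$, the group $X_b$ embeds as the image of $\widehat M_b$, and is also a stratum. These strata have the following properties:
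\begin{equation}\label{eq:faces}
\parbox{0.82\textwidth}{$X_b\cap L_c=L_b$. We have $X_b\le X_{b'}$ if and only if $M_b\le M_{b'}$. If $X_b$ meets $X_{b'}$, then $X_b\cap X_{b'}=X_{b''}$ for some face $b''$.}
\end{equation}
The first follows from Proposition~\ref{prop:fill}(4). If $X_b\le X_{b'}$, then $L_b\le L_{b'}$, so $M_b$ meets $M_{b'}$. Then $\widehat M_b\cap\widehat M_{b'}$ and $\widehat M_b$ have the same image, so they are conjugate, and hence equal. This gives the second.

For the third, lift the triple $L_c,X_b,X_{b'}$ by Proposition~\ref{prop:fill}(5), and conjugate by the kernel so that $L_c$ lifts to itself. The other two lifts come from transections $N,N'$ that meet $L_c$ and have live intersection. By \eqref{eq:helly}, $N\cap N'$ meets $L_c$. It therefore defines the required face $b''$.

\textbf{Joining the faces:} Order the classes of cells so that proper faces come earlier. We choose finite index subgroups $Y_b\le X_b$ containing $L_b$, one class at a time. After $k$ classes, let $Z_c^k\le X_c$ be generated by $L_c$ and by the $Y_b$, for the faces $b$ of $c$ in those classes. We maintain that $Z_c^k$ is quasiconvex, that $Z_c^k=Y_c$ once the class of $c$ has been treated, and that
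\begin{equation}\label{eq:inv}
\parbox{0.82\textwidth}{if $b,b'$ are faces of $c$ and $X_b$ meets $X_{b'}^g$ with $g\in Z_c^k$, then $g\in Z_b^k\,L_c\,Z_{b'}^k$.}
\end{equation}
This is trivial for $k=0$.

Let $\C$ be the set of $Z_c^k$-conjugates of the $X_b$, for faces $b$ of $c$. Properties \eqref{eq:faces} and \eqref{eq:inv} have three consequences:
\begin{itemize}
\item $Z_c^k\cap X_b=Z_b^k$;
\item $\C$ is closed under infinite intersections;
\item a member $X_{b'}^g$ of $\C$ that lies in $X_b$ is a $Z_b^k$-conjugate of $X_{b''}$, where $b''$ is a face of $b$ that is $L_c$-conjugate to $b'$.
\end{itemize}

Now consider class $k+1$. If $c$ has no face in this class, nothing changes for $c$. Otherwise it has such a face $b$, which is unique up to $L_c$-conjugacy by Lemma~\ref{lem:rigid}. The proper faces of $b$ have already been treated. So Lemma~\ref{lem:join} applies in $X_c$, with $Z=Z_c^k$, $N=X_b$ and $C=Z_b^k$.

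Fix a representative $b$ of the class. Transport to $X_b$ the finite sets $\Phi$ that arise from the finitely many classes of $c$, including $c=b$. By separability, choose a finite index subgroup $Y_b\ge Z_b^k$ of $X_b$ that avoids these sets, and in which $Z_b^k$ is almost malnormal. Define $Y_{b'}$ for the other cells of the class by moves. This is well defined, since by Lemma~\ref{lem:rigid} a move from $b$ to itself acts as conjugation by an element of $L_b$.

For a cell $c$ with a face $b$ in the class, Lemma~\ref{lem:join}(1) now gives
\begin{equation}\label{eq:amalg}
Z_c^{k+1}=Z_c^k*_{Z_b^k}Y_b,
\end{equation}
and this group is quasiconvex. By the third consequence above, the group $(X_{b'})^+$ of Lemma~\ref{lem:join} equals $Z_{b'}^{k+1}$, for every face $b'$ of $c$. So Lemma~\ref{lem:join}(2), followed by \eqref{eq:inv} for $k$, gives \eqref{eq:inv} for $k+1$.

\textbf{The group $W$:} We construct special hyperbolic groups $Q=W_0\le W_1\le\cdots$, each quasiconvex in the next. We also construct embeddings $\iota_c:Z_c^k\to W_k$ with quasiconvex image. They extend the inclusions of the $L_c$, are compatible with faces, and satisfy $\iota_{c'}(x^{qf})=\iota_c(x)^q$ for each move $qf$ from $c$ to $c'$. For $k=0$ they are the inclusions.

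Let $b$ be the representative of class $k+1$, and use $\iota_b$ to form
\[
W_{k+1}=W_k*_{Z_b^k}Y_b .
\]
This is special hyperbolic by Theorem~\ref{thm:amalgam}. Extend $\iota_b$ by the inclusion of $Y_b$, and extend the maps for the other cells of the class by the rule for moves. Lemma~\ref{lem:rigid} shows that this is well defined. For a cell $c$ with a face in the class, extend $\iota_c$ using \eqref{eq:amalg}. The result does not depend on the choice of that face in its $L_c$-orbit, so it is compatible with faces and moves.

After a move of $c$, we may assume that this face is $b$. Then \eqref{eq:amalg} is a sub-amalgam of $W_{k+1}$ with the same edge group, so it embeds. Its image is quasiconvex, because $W_{k+1}=W_k*_{Z_c^k}Z_c^{k+1}$ and $Z_c^k$ is quasiconvex.

We need one further property:
\begin{equation}\label{eq:conj}
\parbox{0.82\textwidth}{If $x\in Z_c^k$ has infinite order and $\iota_c(x)$ is conjugate in $W_k$ into $Q$, then $x$ is conjugate in $Z_c^k$ into $L_c$.}
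\end{equation}
This is trivial for $k=0$. Let $x\in Z_c^{k+1}$ satisfy the hypothesis. It fixes a vertex of type $W_k$ in the Bass--Serre tree of $W_{k+1}$. When \eqref{eq:amalg} applies, its tree is a subtree that contains every edge at each of its vertices of type $Y_b$. The nearest vertex of this subtree is therefore of type $W_k$, and it is fixed by $x$. So in all cases we can conjugate $x$ within $Z_c^{k+1}$ into $Z_c^k$. Since $Z_b^k$ is almost malnormal in $Y_b$, infinite order elements of $W_k$ that are conjugate in $W_{k+1}$ are conjugate in $W_k$. Now \eqref{eq:conj} follows by induction.

\textbf{Conclusion:} Let $W$ be the last $W_k$. At this stage $Z_c^k=Y_c$ for every $c$. Let $H_c$ be the preimage of $Y_c$ in $\widehat M_c$, and let $\theta_c$ be the composite $H_c\to Y_c\to W$.

Statement (1) holds by construction. Statement (2) follows from $\widehat M_c\cap M_b=\widehat M_b$ and $Y_c\cap X_b=Y_b$. Statement (3) follows from \eqref{eq:inv} and \eqref{eq:faces}.

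For (4), the image of $H_c\cap N$ in $X_c$ is finite, or has finite index in a stratum. So its image in $W$ is quasiconvex. Suppose this image meets a conjugate of $Q$. Then they share an infinite order element, so by \eqref{eq:conj} the stratum meets a $Y_c$-conjugate of $L_c$. The group $H_c$ contains the kernel of $\widehat M_c\to X_c$. So by Proposition~\ref{prop:fill}(2) and (5), $N$ meets an $H_c$-conjugate of $L_c$, contrary to hypothesis. \qed

\section{Virtual specialness and applications}\label{sec:app}

\subsection{From retractions to right-angled Artin groups}
A \emph{standard} subgroup of a right-angled Artin group is one generated by a subset of the standard generators.

\begin{lem}\label{lem:standard}
Let $E$ be quasiconvex in a special hyperbolic group $V$. There are a finite index subgroup $V'$, an embedding of $V'$ in a finitely generated right-angled Artin group, and a standard subgroup whose preimage is $E\cap V'$.
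\end{lem}

\begin{proof}
We may assume that $V$ is the fundamental group of a compact special cube complex, with universal cover $\widetilde X$. The group $E$ acts cocompactly on a convex subcomplex $\widetilde Y$ \cite{SW15}. Fix a vertex $y\in\widetilde Y$.

There are finitely many $E$-orbits of hyperplanes $U$ dual to edges that leave $\widetilde Y$. For each one, the set of $g$ such that $gU$ crosses $\widetilde Y$ is a finite union of double cosets $Eg\operatorname{Stab}(U)$, and it does not contain $1$. Choose a finite index normal subgroup $V'$ that avoids these sets. Require also that $V'$ avoid the finitely many cosets $Eg\ne E$ with $gy\in\widetilde Y$.

Embed $V'$ in the right-angled Artin group on the hyperplanes of $V'\backslash\widetilde X$ \cite{HaW08}. Let $B$ be generated by the images of the hyperplanes that cross $\widetilde Y$. A geodesic from $y$ to $gy$ spells a reduced word for $g\in V'$. This word uses only generators of $B$ exactly when the geodesic stays in $\widetilde Y$, which happens exactly when $g\in E$.
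\end{proof}

\begin{thm}\label{thm:special}
If every vertex group of a quasiconvex splitting of $G$ is virtually a retract, then $G$ is virtually special and the splitting has finite depth.
\end{thm}

\begin{proof}
We may assume that $T$ has an edge. Compose the virtual retractions with the embeddings of Lemma~\ref{lem:standard}. We obtain a finite index normal subgroup $G'$ with the following property. For each edge $e$ and endpoint $v$, some homomorphism from $G'$ to a right-angled Artin group is injective on $G'_v$, and pulls a standard subgroup back to a subgroup whose intersection with $G'_v$ is $G'_e$.

Let $e_1,\dots,e_m$ represent the $G'$-orbits of edges. Let $\rho:G'\to A$ be the product of the $2m$ homomorphisms belonging to their ends. Let $B_i\le A$ be the product of the two standard subgroups belonging to $e_i$ with all the other factors. Then $\rho$ is injective on vertex groups, and
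\begin{equation}\label{eq:pull}
G'_v\cap\rho^{-1}(B_i)=G'_{e_i}\qquad\text{for both endpoints }v\text{ of }e_i.
\end{equation}
The group $A^+=\langle A,s_1,\dots,s_m\mid[s_i,B_i]=1\rangle$ is again a right-angled Artin group.

Orient the $e_i$. Label the edge $ge_i$ by $\rho(g)s_i\rho(g)^{-1}$, and label its reverse by the inverse. This is well defined by \eqref{eq:pull}. Fix a vertex $o$, and let $\sigma(g)$ be the product of the labels along the geodesic from $o$ to $go$. Then $g\mapsto\sigma(g)\rho(g)$ is a homomorphism $G'\to A^+$.

By \eqref{eq:pull}, a pinch between consecutive labels would be a backtrack in the geodesic. So by Britton's Lemma, an element of the kernel fixes $o$. It then lies in $\ker\rho\cap G'_o$, which is trivial. Thus $G'$ embeds in $A^+$.

Finally, let $S$ be a subtree containing a vertex $v$. By \eqref{eq:pull} and induction along $S$, an element $x\in G'_v$ fixes $S$ exactly when $\rho(x)$ commutes with the labels of all edges of $S$. Chains of centralizers in the linear group $A^+$ have bounded length. So $G'$ has finite depth, and hence so does $G$.
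\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Verifying the hypotheses}
\begin{lem}\label{lem:undist}
Suppose a quasiconvex splitting has finite depth and undistorted vertex groups. Then it has finite stature, and $\Cent(L)$ acts cocompactly on $S_L$ for each transection $L$.
\end{lem}

\begin{proof}
By finite depth, $L$ is the stabilizer of a finite subtree, so it is quasiconvex in each vertex group containing it. Each vertex $v\in S_L$ gives an embedding of $L$ in one of finitely many representative vertex groups, by conjugation. Since these groups are undistorted, each $x\in L$ has bounded stable length under all these embeddings.

In a hyperbolic space, the least joint displacement of a finite set of isometries is bounded in terms of the stable lengths of its elements and their pairwise products \cite[Thm~1.4]{BFu21}. So there are finitely many of these embeddings up to conjugacy in the vertex groups. Two vertices that give the same embedding differ by an element of $\Cent(L)$. As $S_L$ is locally finite, $\Cent(L)$ acts cocompactly.

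It follows that the infinite groups $L\cap G_e$, where $e$ has an endpoint in $S_L$, lie in finitely many conjugacy classes. By finite depth, every transection is reached from a vertex group by boundedly many such steps. So there are finitely many conjugacy classes of transections, and the stature is finite.
\end{proof}

Suppose the stature is finite. By Theorem~\ref{thm:HW}, we can pass to a finite index subgroup whose vertex groups are torsion-free. Each commensurability class of cyclic transections has a least member, by finite depth. We call such a transection \emph{least}.

\begin{lem}\label{lem:char}
Suppose the stature is finite, the vertex groups are torsion-free, and $\Cent(M)$ acts cocompactly on $S_M$ for every transection $M$.
\begin{enumerate}
\item There are homomorphisms $\chi_L:\Cent(L)\to\mathbb Q$ for the least cyclic transections $L$, such that $\chi_L(L)\ne0$ and $\ker\chi_{L^g}=(\ker\chi_L)^g$.
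\item If they can be chosen so that $\chi_L$ vanishes on $\Cent(M)$ for every non-cyclic transection $M\ge L$, then the splitting is untwisted.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Cent(L)/L$ is finitely generated and virtually free, so its second rational cohomology vanishes. Hence some $\chi:\Cent(L)\to\mathbb Q$ is nonzero on $L$. If some $g$ inverts $L$, replace $\chi(x)$ by $\chi(x)-\chi(x^g)$. Extending equivariantly proves (1).

For (2), put $F_M=\Cent(M)$ when $M$ is non-cyclic. When $M$ is cyclic and contains the least transection $L$, put $F_M=\Cent(M)\cap\ker\chi_L$. These groups act freely on $S_M$. In the second case $MF_M$ has finite index in $\Cent(M)$, because the image of $\chi_L$ is cyclic. So they are complements, and the required inclusions hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The implication $(1)\Rightarrow(2)$ follows from Theorem~\ref{thm:special}, since retracts are undistorted. The equivalence $(2)\Leftrightarrow(3)$ follows from Lemma~\ref{lem:undist} and Theorem~\ref{thm:HW}.

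Now assume (3) and the proviso, and make the vertex groups torsion-free. If a non-cyclic transection $M$ contains a cyclic one, then $\Cent(M)$ acts freely on a finite tree without inversions, so it is trivial. Lemma~\ref{lem:char} and Theorem~\ref{thm:retract} then give (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat0}]
The vertex groups are undistorted. By Theorems~\ref{thm:main} and~\ref{thm:converse}, it suffices to assume finite stature and torsion-free vertex groups, and to show that the splitting is untwisted. We use the structure of minimal sets and the Flat Torus Theorem \cite[II.6--7]{BH99}.

Let $L=\langle x\rangle$ be a least cyclic transection. The group $\Cent(L)$ acts by translations on the line factor of $\Min(x)$. Scale the translation homomorphism $\tau$ so that $\tau(x)=1$. Put $\chi_L=\lambda\circ\tau$, where $\lambda:\mathbb R\to\mathbb Q$ is a fixed $\mathbb Q$-linear map with $\lambda(1)=1$. By Lemma~\ref{lem:char}, it remains to show that $\tau(f)=0$ whenever $f\ne1$ centralizes a non-cyclic transection $M\ge L$.

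Let $h$ be the coordinate on the line factor of $\Min(f)$. It is Lipschitz, and is affine along geodesics. An orbit of $M$ in $\Min(f)$ is quasiconvex and lies near a convex hyperbolic subset. So any two points $\xi\ne\eta$ of $\partial M$ are joined by a geodesic line in $\Min(f)$. The slope $s(\xi)$ of $h$ towards $\xi$ depends only on $\xi$, and $s(\xi)=-s(\eta)$. As $\partial M$ has at least three points, $s$ vanishes.

So $x$ acts trivially on the line factor of $\Min(f)$. Therefore $x$ and $f$ translate in orthogonal directions on an invariant flat, and $\tau(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Let $\rho:G\to\Gamma$ be the homomorphism. The vertex groups are undistorted in $G$, since their images are undistorted in $\Gamma$.

For a transection $L$, the group $\rho(L)$ is the intersection of the groups $\rho(G_x)$, over all vertices and edges $x$ of $S_L$. Indeed, an element of this intersection has a unique preimage in each $G_x$, and these preimages agree for incident vertices and edges. Chains of infinite intersections of conjugates of finitely many quasiconvex subgroups of $\Gamma$ have bounded length. So the depth is finite, and Lemma~\ref{lem:undist} applies.

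Put $F_L=\Cent(L)\cap\ker\rho$, which acts freely on $T$. The centralizer of $\rho(L)$ in $\Gamma$ is virtually contained in the center of $\rho(L)$. So $F_L$ and the center of $L$ generate a finite index subgroup of $\Cent(L)$, and $F_L$ is cocompact on $S_L$. Thus the splitting is untwisted, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Cyclic subgroups of virtually special groups are undistorted, so being balanced is necessary. Conversely, suppose the splitting is balanced. We first show that it has finite stature.

Fix a vertex $v$. By induction on length, there are finitely many $G_v$-orbits of paths of length at most $k$ that start at $v$ and have infinite stabilizer. These stabilizers are quasiconvex in $G_v$. So their infinite intersections form a set $\mathcal B_v$ with finitely many $G_v$-conjugacy classes. A transection that fixes $v$ either lies in $\mathcal B_v$, or is two-ended and commensurable with a member of $\mathcal B_v$.

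Let $L$ be a two-ended transection, and let $C$ be its commensurator in $G$. Let $S$ be the subtree spanned by the vertices whose stabilizers meet $L$. It is locally finite. By the previous paragraph, $C$ acts cocompactly on $S$, and its vertex stabilizers are two-ended. So $C$ is finitely generated.

Since the splitting is balanced, some infinite cyclic subgroup $\langle x\rangle\le L$ is normal in $C$. After replacing $x$ by a power, it fixes $S$ pointwise. Every transection that fixes $v$ and is commensurable with $L$ then lies between $\langle x\rangle$ and $C\cap G_v$. There are finitely many such groups, so the stature is finite.

Now make the vertex groups torsion-free. A non-cyclic transection has finite fixed tree, and hence has trivial centralizer. The centralizer of a cyclic transection has index at most two in its normalizer, so it is cocompact on the fixed tree. Lemma~\ref{lem:char} and Theorem~\ref{thm:main} complete the proof.
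\end{proof}

\end{document}
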